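# A short proof of the large deviation principle for marked sparse random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramanan and Yasodharan showed that the component empirical measure of a sparse random graph with i.i.d. marks satisfies a large deviation principle (LDP). Its rate is a sum over depths, and each summand is the average of two relative entropies. Their proof starts from earlier LDPs, based on the Bordenave–Caputo entropy, and transforms the rate function. We give a direct proof that uses no earlier LDP for random graphs. It rests on one observation: up to polynomial factors, the law of what the half-edges of a uniform matching see at their partners is the geometric mean of two product laws. Applying this once per depth produces the summands one at a time.

## 1. The theorem

### 1.1 Models

Fix finite sets $\mathcal X,\mathcal Y$, a law $\nu$ on $\mathcal X$, and a symmetric law $\xi$ on $\mathcal Y^2$ (called $\bar\xi$ in [RY]). To mark a graph, give each vertex a $\nu$-distributed mark and the two halves of each edge a $\xi$-distributed pair of marks, all independently. Fix $\kappa>0$, and let $G_n$ be one of the following simple graphs on $[n]$, marked in this way.

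- **CM:** uniform with degree distribution $\alpha_n$. The $\alpha_n$ are supported in a fixed set $\{0,\dots,D\}$ and converge to a law $\alpha$ of mean $\kappa$.
- **FE:** uniform with $m_n$ edges, where $2m_n/n\to\kappa$.
- **ER:** the Erdős–Rényi graph with edge probability $\kappa/n$.

Let $\mathcal G_*$ be the space of connected, locally finite, rooted marked graphs up to isomorphism, with the local topology. For $\rho\in\mathcal P(\mathcal G_*)$, let $\rho_h$ be the law of the ball of radius $h$ around the root $o$. The weak topology is given by the metric $\sum_h2^{-h}\|\rho_h-\rho'_h\|_{TV}$.

For a finite marked graph $g$, let $U(g)$ be the law of the component of a uniform vertex, rooted there. Let $L(g)$ be the law of the depth-one tree formed by that vertex and its edges.

A law $\rho$ is *unimodular* if $\mathbb E_\rho\sum_vF(g,o,v)=\mathbb E_\rho\sum_vF(g,v,o)$ for every measurable $F\ge0$. Every $U(g)$ is unimodular, and the unimodular laws form a closed set [AL].

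For finite measures of equal mass on a countable set, put
$$H(\theta\|\theta')=\sum\theta\log\frac{\theta}{\theta'}=\sum\Big(\theta\log\frac\theta{\theta'}-\theta+\theta'\Big).\tag{1.1}$$
The first sum has summable negative part. The second has nonnegative terms, and it does not increase when terms are dropped or points are merged (the log-sum inequality).

### 1.2 The rate function

Cutting an edge $uv$ of a marked tree $\tau$ leaves two *branches*. The branch $\tau(u\backslash v)$ is the component of $u$, rooted at $u$, together with the mark on $u$'s half of the cut edge. We write $s|_h$ for the truncation of a branch $s$ at depth $h$.

When working at depth $h\ge1$, put $s_v=\tau(o\backslash v)|_{h-1}$ and $t_v=\tau(v\backslash o)|_{h-1}$ for $v\sim o$. The *edge measure* of a law on trees of depth at most $h$ is
$$(s,t)\mapsto\mathbb E\,\#\{v\sim o:(s_v,t_v)=(s,t)\}.$$

Let $q$ be a law on $\mathbb N_0$ with mean $\beta<\infty$. Let $\eta^q$ be the law of the depth-one tree with root degree $q$, marked as above. Suppose that
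$$\rho\text{ is unimodular, is carried by trees, has mean root degree }\beta,\text{ and }\rho_1\ll\eta^q.\tag{1.2}$$
The edge measure $\pi_h$ of $\rho_h$ then has mass $\beta$, and it is symmetric by unimodularity. We define two reference laws at each depth.

*Depth one.* Let $\zeta((x,y),(x',y'))=\nu(x)\nu(x')\xi(y,y')$. Let $f=\pi_1/(\beta\zeta)$, and let $f_0$ be the ratio of the first marginals of $\pi_1$ and $\beta\zeta$. With $0/0=1$, set
$$\check\rho_1(\tau)=\eta^q(\tau)\prod_{v\sim o}f_0(t_v),\qquad \hat\rho_1(\tau)=\eta^q(\tau)\prod_{v\sim o}\frac{f(s_v,t_v)}{f_0(s_v)}.$$
These are probability laws. Indeed, under $\eta^q$ the factors are independent with mean one, given the degree in the first case, and given the degree and all the $s_v$ in the second.

*Depth $h+1\ge2$.* Sample $\tau$ from $\rho_h$. Independently for each $v\sim o$, replace $t_v$ by a branch $t$ of depth at most $h$ with $t|_{h-1}=t_v$, chosen with probability
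$$\frac{1}{\pi_h(t_v,s_v)}\sum_{s:\ s|_{h-1}=s_v}\pi_{h+1}(t,s).\tag{1.3}$$
The resulting law $\check\rho_{h+1}$ is the one-step unimodular extension of $\rho_h$. Let $\check\pi_{h+1}$ be its edge measure, and set
$$\hat\rho_{h+1}(\tau)=\check\rho_{h+1}(\tau)\prod_{v\sim o}\frac{\pi_{h+1}}{\check\pi_{h+1}}(s_v,t_v).$$

These are the definitions of [RY], whose size-biased marginal is $\pi_h/\beta$. Formula (1.3) is their explicit formula (A.2) for the extension kernel. Put
$$r_h(\rho)=\tfrac12\big[H(\rho_h\|\check\rho_h)+H(\rho_h\|\hat\rho_h)\big],\qquad I_q(\rho)=\sum_{h\ge1}r_h(\rho),$$
and put $I_q(\rho)=\infty$ if (1.2) fails. When $\beta=0$, the sum is the relative entropy of the root mark with respect to $\nu$.

**Theorem** ([RY, Theorems 4.13 and 3.2]). *In each model, $U(G_n)$ satisfies the LDP on $\mathcal P(\mathcal G_*)$ at speed $n$, with the following good rate function.*

- **CM:** $I_\alpha(\rho)$ *if the root degree has law $\alpha$, and $\infty$ otherwise.*
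- **FE:** $I_{\mathrm{Poi}(\kappa)}(\rho)$.
- **ER:** $\ell_\kappa(\beta)+I_{\mathrm{Poi}(\beta)}(\rho)$ *if $\beta=\mathbb E_\rho\deg o$ is finite, and $\infty$ otherwise. Here $\ell_\kappa(\beta)=\frac12(\beta\log\frac\beta\kappa-\beta+\kappa)$.*

*The same holds for $L(G_n)$, with only the summand $r_1$ kept and with unimodularity replaced by symmetry of the edge measure.*

### 1.3 Previous work and what is new

The only previous proof that I know has three stages.

1. Bordenave and Caputo [BC] counted the graphs with given local statistics and proved the unmarked LDPs. Delgosha and Anantharam [DA] extended the count to marked graphs.
2. LDPs for i.i.d. marks were deduced by Baldasso, Oliveira, Pereira and Reis [BOPR] for FE and ER, and by Baldasso, Pereira and Reis [BPR] for CM. For CM, [RY] cites a preprint of Chen, Ramanan and Yasodharan.
3. Ramanan and Yasodharan [RY] rewrote the combinatorial rate as a sum of differences of relative entropies, and then in the form above.

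The 2026 paper [CLRY] still takes the theorem from [RY] and [BPR]. Related entropy formulas appear in [DM] at depth one, and in [BBS] and [BGM].

**What is new is the proof, which replaces all three stages.** A single matching lemma (Lemma 2) shows that $r_{h+1}$ is the conditional cost of depth $h+1$ given depth $h$. The proof needs no microstate entropy, no enumeration of coloured graphs of large girth, and no approximation of $\rho$ by bounded-degree laws. It also needs no Shannon entropy to be finite. This matters because a finiteness statement used in the earlier proof fails for some heavy-tailed $\rho$ (Section 6).

Several ideas are borrowed. Colouring an edge by its two branches is from [BC], and rewiring that preserves unfolded trees also appears in [SSSS]. The configuration model is from [Bo], and switchings are as in [McK]. Lemma 1 is a local form of the mixture principle of [DiZ, Bi], and Lemma 3(c) is essentially in [BLS]. We prove what we need from these sources.

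## 2. Costs

Throughout, $n$ may run through any infinite set of integers. Let $W_n$ be random points of a metric space. We say that **$W_n\approx x$ has cost $r\in[0,\infty]$** if both the $\limsup_n$ and the $\liminf_n$ of
$$\tfrac1n\log\mathbb P(\operatorname{dist}(W_n,x)\le\varepsilon)$$
tend to $-r$ as $\varepsilon\downarrow0$. By a diagonal argument, an equivalent condition is obtained on replacing $\varepsilon$ by $\varepsilon_n$: the $\limsup$ is at most $-r$ for *every* $\varepsilon_n\to0$, and the $\liminf$ is at least $-r$ for *some* $\varepsilon_n\to0$.

Call a sequence of events *negligible* if $\frac1n\log\mathbb P\to-\infty$. We use three general facts.

- **(C1)** If $W_n\approx x$ has cost $I(x)$ for every $x$, and $(W_n)$ is exponentially tight, then $W_n$ satisfies the LDP with good rate $I$ [DZ, Theorem 4.1.11 and Lemma 1.2.18].
- **(C2)** If $\{\operatorname{dist}(W_n,W_n')>\varepsilon\}$ is negligible for each $\varepsilon>0$, then $W_n$ and $W_n'$ have the same costs.
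- **(C3)** Suppose the topology is generated by maps $\phi_j$, each a continuous function of the next. If $\phi_j(W_n)\approx\phi_j(x)$ has cost $r_j$, then $W_n\approx x$ has cost $\sup_jr_j$.

The last two are immediate from the definition.

**Lemma 1 (costs add).** *Let $V_n=V_n(Z_n)$, where $Z_n$ takes finitely many values, and let $V_n\approx x$ have cost $r$. Suppose that whenever $z_n$ are possible values of $Z_n$ with $V_n(z_n)\to x$ along a subsequence, $W_n\approx y$ has cost $r'$ under $\mathbb P(\cdot\mid Z_n=z_n)$ along that subsequence. Then $(V_n,W_n)\approx(x,y)$ has cost $r+r'$.*

*Proof.* Let $\varepsilon_n\to0$. Given that $V_n$ is within $\varepsilon_n$ of $x$, the probability that $W_n$ is within $\varepsilon$ of $y$ is an average of the numbers $\mathbb P(\operatorname{dist}(W_n,y)\le\varepsilon\mid Z_n=z)$. The average runs over those $z$ with $\operatorname{dist}(V_n(z),x)\le\varepsilon_n$.

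For the upper bound, take $\varepsilon=\varepsilon_n$ and apply the hypothesis to a maximizing $z_n$. For the lower bound, fix $\varepsilon$, choose $\varepsilon_n$ achieving the lower bound for $V_n$, and apply the hypothesis to a minimizing $z_n$. ∎

If $V_n=\phi(W_n)$ and $x=\phi(y)$ with $\phi$ continuous, then $r+r'$ is also the cost of $W_n\approx y$. If $r=\infty$, no hypothesis on $W_n$ is needed.

Measures on countable sets carry the topology of pointwise convergence. *Scheffé's lemma* says that if $\theta_n\to\theta$, $\psi\ge0$ and $\int\psi\,d\theta_n\to\int\psi\,d\theta<\infty$, then $\sum\psi|\theta_n-\theta|\to0$.

Write $\doteq$ for equality up to a factor $e^{O(\log n)}$. We use the method of types in the following form. Let $S_v$ be $O(n)$ given elements of a fixed finite set, with $\lambda_n=\frac1n\sum\delta_{S_v}$. Let $T_v$ be independent, with laws $Q(\cdot\mid S_v)$ on a fixed finite set. If $n\theta$ is integer-valued and $\theta$ has first marginal $\lambda_n$, Stirling's formula gives, uniformly in $\theta$ and $Q$,
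$$\mathbb P\Big(\tfrac1n\sum_v\delta_{(S_v,T_v)}=\theta\Big)\doteq e^{-nH(\theta\|\lambda_n\otimes Q)}.\tag{2.1}$$

## 3. The matching lemma

Take a countable set of *labels*, partitioned into *classes*. Write $[a]$ for the class of the label $a$. Let $e\mapsto\bar e$ be an involution on the classes, possibly with fixed points.

A *colour* is a tuple $c=(a,b,y,y')$ with $[b]=\overline{[a]}$ and $\xi(c):=\xi(y,y')>0$. It records the label of a half-edge, the label of its partner, and their marks. We say that $c$ *extends* $a$, and we put $\bar c=(b,a,y',y)$.

A *label star* $S$ is a vertex mark together with a finite multiset of labels. A *colour star* $T$ is a vertex mark together with a finite multiset of colours. Let $T^-$ be the label star underlying $T$.

Let $\mu$ be a finite measure on colour stars with $\int\deg\,d\mu<\infty$, and let $\mu^-$ be its image on label stars. Let $\pi(c)$ be the $\mu$-integral of the multiplicity of $c$. Let $\pi(a)$ be the mass of the colours extending $a$, and put $\pi(e)=\sum_{a\in e}\pi(a)$. Call $\mu$ *balanced* if $\pi(c)=\pi(\bar c)$ for all $c$.

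A *kernel* $k$ gives, for each $a$ with $\pi(a)>0$, a probability law on the colours extending $a$. Extending the labels of a $\mu^-$-distributed star independently according to $k$ gives the measures
$$\mu^k(T)=\mu^-(T^-)\operatorname{mult}(T)\prod_{c\in T}k(c),\qquad\pi^k(c)=\pi(a)k(c),$$
where $\operatorname{mult}(T)$ is a product of multinomial coefficients. Two kernels matter, the second being defined for balanced $\mu$:
$$\hat k(c)=\frac{\pi(c)}{\pi(a)},\qquad\check k(c)=\frac{\pi(b)}{\pi([b])}\,\xi(c).$$
Write $\hat\mu=\mu^{\hat k}$, $\check\mu=\mu^{\check k}$ and $\check\pi=\pi^{\check k}$.

For any kernel $k$ we have $(\hat\mu/\mu^k)(T)=\prod_{c\in T}(\pi/\pi^k)(c)$ on the support of $\mu$. Taking logarithms and integrating gives
$$H(\mu\|\mu^k)=H(\mu\|\hat\mu)+H(\pi\|\pi^k).\tag{3.1}$$
This holds in $[0,\infty]$ because all negative parts are summable, and it does not require balance. For balanced $\mu$, it gives the second equality in
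$$R(\mu):=\tfrac12\big[H(\mu\|\check\mu)+H(\mu\|\hat\mu)\big]=H(\mu\|\hat\mu)+\tfrac12H(\pi\|\check\pi).\tag{3.2}$$

A perfect matching of labelled half-edges is *admissible* if it always pairs class $e$ with class $\bar e$.

**Lemma 2.** *Let $\mu$ be a balanced probability measure with finite mean degree. For each $n$, fix $n$ label stars whose half-edges have an admissible matching. Assume that their empirical law tends to $\mu^-$ and that their mean degree tends to that of $\mu$.*

*Choose an admissible matching uniformly, and mark its edges independently with law $\xi$. Let $\mu_n$ be the empirical law of the resulting colour stars. Then $\mu_n\approx\mu$ has cost $R(\mu)$.*

*Proof.* **Step 1: finitely many labels and finitely many kinds of label star.** In this step we allow $O(n)$ stars, each of weight $1/n$, so $\mu$ need only be a finite measure.

Let $\theta$ be a possible value of $\mu_n$. It is balanced. Let $\pi,\hat k,\check k$ refer to $\theta$ for now, and put $N_c=n\pi(c)$ and $N_e=n\pi(e)$. Fix colours $c_w=(a_w,b_w,y_w,y_w')$ for the half-edges $w$, extending their labels and having star measure $\theta$.

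A matching can produce these colours exactly when it pairs each colour $c$ with $\bar c$, and the marks are then forced. Each pair $c\ne\bar c$ allows $N_c!$ pairings, and each $c=\bar c$ allows $(N_c-1)!!$. By Stirling's formula, the number of such matchings is $\doteq\prod_c(N_c/\mathrm e)^{N_c/2}$. Likewise, the number of admissible matchings is $\doteq\prod_e(N_e/\mathrm e)^{N_e/2}$. Hence
$$\mathbb P\big(\text{the colours are }(c_w)\big)\doteq\prod_w\Big(\frac{\pi(c_w)\,\xi(c_w)}{\pi([a_w])}\Big)^{1/2}=\Big(\prod_w\check k(c_w)\Big)^{1/2}\Big(\prod_w\hat k(c_w)\Big)^{1/2}.\tag{3.3}$$
The equality holds because, by balance, the list $(b_w)$ is a rearrangement of the list $(a_w)$.

The last two products are the probabilities of $(c_w)$ when the half-edges are coloured independently by $\check k$ and by $\hat k$. Both products depend only on $\theta$. Summing over all colourings with star measure $\theta$ and using (2.1) twice, we get
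$$\mathbb P(\mu_n=\theta)\doteq\big(e^{-nH(\theta\|\check\theta)}\big)^{1/2}\big(e^{-nH(\theta\|\hat\theta)}\big)^{1/2}=e^{-nR(\theta)}.$$

There are polynomially many possible $\theta$. Moreover, $R$ is continuous on balanced measures: expanding the logarithms and using balance leaves only linear functions of $\theta$ and terms $u\log u$ with $u$ linear in $\theta$. It therefore remains to find possible values $\theta_n\to\mu$.

Let $\pi$ refer to $\mu$ again. For each $S$ with $\mu^-(S)>0$, assign target extensions $T$ to the stars of kind $S$, in the proportions $\mu(T)/\mu^-(S)$ up to rounding. Then $n\pi(c)+o(n)$ half-edges have target colour $c$, and $o(n)$ have no target. Pair targets $c$ with targets $\bar c$, with the prescribed marks, for as long as possible. By balance, only $o(n)$ half-edges remain.

An admissible matching exists exactly when $N_e=N_{\bar e}$ for all $e$, with $N_e$ even when $e=\bar e$. Removing admissible pairs preserves this condition. We can therefore complete the matching, using any marks of positive probability. All but $o(n)$ stars reach their targets, as required.

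**Step 2: the general case.** Let $F$ be a finite set of label stars. Call a label *visible* if it occurs in a member of $F$. Call a class $e$ *visible* if $e$ or $\bar e$ contains a visible label. Coarsen the system in two operations.

1. Break each star whose label star is not in $F$ into stars of degree one, carrying a new dummy vertex mark.
2. Discard the half-edges of invisible classes. Within each visible class, merge all invisible labels into one.

This turns $\mu_n$ and $\mu$ into balanced measures $\mu_n^F$ and $\mu^F$. The remaining matching is still uniform among the admissible ones. By Scheffé's lemma with weight $1+\deg$, the empirical measure of the new label stars tends to $(\mu^F)^-$. So Step 1 applies, and $\mu_n^F\approx\mu^F$ has cost $R(\mu^F)$.

We claim that $R(\mu^F)\le R(\mu)$, and we use the last expression in (3.2). The first operation does not change $\pi$ or $\hat k$. Let $\mu'$ be the restriction of $\mu$ to the stars being broken, with colour measure $\pi'$. Their contribution $H(\mu'\|\mu'^{\hat k})$ to $H(\mu\|\hat\mu)$ becomes $H(\pi'\|\pi'^{\hat k})$. This is no larger, by (3.1) applied to $\mu'$.

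Invisible labels now sit only on dummy stars. On a star with such a label, $\mu$ and $\hat\mu$ therefore agree, both before and after the second operation. On all other stars, and on the colours of visible classes, that operation maps $\mu,\hat\mu,\pi,\check\pi$ to their counterparts for $\mu^F$. It thus only drops terms and merges points in (1.1). This proves the claim.

Now let $F$ increase to the set of all label stars. For fixed $T$ and $c$, once $F$ is large, coarsening changes none of
$$\mu_n(T),\quad\mu(T),\quad\hat\mu(T),\quad\pi(c),\quad\check\pi(c).$$
Fatou's lemma in (1.1), together with the claim, gives $R(\mu^F)\to R(\mu)$.

A basic neighbourhood of $\mu$ constrains only finitely many coordinates $T$. For large $F$, it therefore contains $\mu_n$ whenever $\mu_n^F$ is close enough to $\mu^F$. This gives the lower bound on the probability.

Conversely, if possible values $\theta_n$ tend to $\mu$, then $\theta_n^F\to\mu^F$ by Scheffé's lemma. The upper bound therefore holds with $R(\mu^F)$ for every $F$, and hence with $R(\mu)$. ∎

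## 4. The configuration model

We extend $\mathcal G_*$ and $U$ to multigraphs. Loops and double edges count as cycles of length one and two. Call a family of finite marked multigraphs *uniformly integrable* if
$$\frac1n\sum_vd_v\mathbf 1\{d_v>\Delta\}\to0\quad\text{as }\Delta\to\infty,$$
uniformly over the family. Here $n$ is the number of vertices and the $d_v$ are the degrees.

**Lemma 3.** *Let $g$ range over a uniformly integrable family, and fix $h$ and $\varepsilon>0$. There is $\delta>0$ such that:*

*(a) at most $\varepsilon n$ vertices lie within distance $h$ of any set of at most $\delta n$ vertices;*

*(b) deleting and adding at most $\delta n$ edges moves $U(g)$ by at most $\varepsilon$.*

*Moreover, (c) the laws $U(g)$ form a relatively compact set.*

*Proof.* At most $(1+\Delta)|B|+\sum_vd_v\mathbf 1\{d_v>\Delta\}$ vertices lie within distance one of a set $B$. This gives (a) for $h=1$, and iteration gives it for all $h$.

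A ball that contains no endpoint of a changed edge is unchanged, so (a) implies (b).

Finally, apply (a) to the vertices of degree above a large $\Delta$. All but $\varepsilon n$ of the $h$-balls then have all degrees at most $\Delta$, and there are finitely many such marked balls. As $h$ and $\varepsilon$ are arbitrary, the laws $U(g)$ are tight. ∎

Fix degree sequences with even sum $N=N(n)$ and empirical laws $p_n\to p$. Assume that $N/n$ tends to the mean $\beta<\infty$ of $p$, so that the degrees are uniformly integrable. Let $M_n$ be the multigraph obtained by matching the $N$ half-edges uniformly and then marking.

**Proposition 4.** *For unimodular $\rho$, the cost of $U(M_n)\approx\rho$ is $I_p(\rho)$ if the root degree has law $p$, and $\infty$ otherwise.*

*Proof.* **Step 1: replace balls by unfolded trees.** Let $w$ be a half-edge at $v$, with partner $w'$ and mark $y_w$. Define branches $\sigma_h(w)$ recursively, starting from $\sigma_0(w)=(x_v,y_w)$. To obtain $\sigma_h(w)$, start from $(x_v,y_w)$. For every other half-edge $u$ at $v$, attach $\sigma_{h-1}(u')$ by an edge whose root-side mark is $y_u$.

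Define the tree $\tau_h(v)$ in the same way, starting from $x_v$ and using all the half-edges at $v$. It equals the $h$-ball at $v$ whenever that ball is a tree. Put
$$V_{n,h}=\frac1n\sum_v\delta_{\tau_h(v)}.$$

Fix $\Delta$ and expose the matching one pair at a time. Call a new edge *bad* if it closes a cycle of length at most $2h+1$ whose vertices all have degree at most $\Delta$. At each step, at most $K=K(\Delta,h)$ of the available partners would give a bad edge. The number $X$ of bad edges therefore satisfies, for every fixed $\gamma>0$,
$$\mathbb Ee^{\gamma X}\le\prod_{j=1}^N\Big(1+\frac{e^\gamma K}{j}\Big)=e^{O(\log n)}.\tag{4.1}$$
So $\{X>\delta n\}$ is negligible for every $\delta>0$.

An $h$-ball that is not a tree contains a bad edge or a vertex of degree above $\Delta$. By Lemma 3(a) and (C2), $U(M_n)_h$ and $V_{n,h}$ have the same costs.

Suppose that $\rho$ is not carried by trees, or its degree law is not $p$, or $\rho_1\not\ll\eta^p$. Then some $\rho_h$ is not a limit point of possible values of $V_{n,h}$, and the cost is infinite. In the remaining case, by (C3), it suffices to prove that
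$$V_{n,h}\approx\rho_h\ \text{ has cost }\ r_1(\rho)+\dots+r_h(\rho).\tag{4.2}$$

**Step 2: depth one.** Let $\lambda_n$ be the empirical law of the pairs $(d_v,x_v)$, and let $\lambda$ be the law of $(\deg o,x_o)$ under $\rho$. Apply (2.1) to the vertices of degree at most $j$, and then use (C3). This shows that $\lambda_n\approx\lambda$ has cost $H(\lambda\|p\otimes\nu)$.

Condition on the vertex marks. Label each half-edge by the mark of its vertex, and put all labels in one class. The colour stars that arise are exactly the depth-one trees. Write $\mu$ for $\rho_1$ viewed in this way. It is balanced, with $\pi=\pi_1$. By Lemmas 1 and 2, $V_{n,1}\approx\rho_1$ has cost $H(\lambda\|p\otimes\nu)+R(\mu)$.

To identify this cost, we compute $r_1$ for any reference degree law $q\gg p$ of mean $\beta$. Put $k(c)=\nu(b)\xi(c)$ and $E=\sum_a\pi(a)\log\frac{\pi(a)}{\beta\nu(a)}$. Since $\check\pi(c)=\pi(a)\pi(b)\xi(c)/\beta$, we have
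$$H(\pi\|\pi^k)=H(\pi\|\check\pi)+E,\qquad H(\pi\|\beta\zeta)=H(\pi\|\check\pi)+2E.$$
These quantities are finite, and they all vanish if $\beta=0$.

In the definition of $r_1$, the two terms involving $f_0$ cancel because $\pi$ is symmetric. The chain rule and (3.1) then give
$$\begin{aligned}r_1(\rho)&=H(\rho_1\|\eta^q)-\tfrac12H(\pi\|\beta\zeta)\\&=H(\lambda\|q\otimes\nu)+H(\mu\|\hat\mu)+H(\pi\|\pi^k)-\tfrac12H(\pi\|\beta\zeta)\\&=H(p\|q)+H(\lambda\|p\otimes\nu)+R(\mu).\end{aligned}$$
Taking $q=p$ proves (4.2) for $h=1$. Only $r_1$ depends on $q$, so we also obtain, for every $\rho$ with degree law $p$,
$$I_{\mathrm{Poi}(\beta)}(\rho)=H(p\|\mathrm{Poi}(\beta))+I_p(\rho).\tag{4.3}$$

**Step 3: from depth $h$ to depth $h+1$.** Give each half-edge $w$ the class and label
$$e_w=\big(\sigma_{h-1}(w),\sigma_{h-1}(w')\big),\qquad a_w=\big(\sigma_h(w),\sigma_{h-1}(w')\big).$$
The class is a truncation of the label, and the involution on classes swaps the two entries. Let $Z_n$ list all the vertex marks and all the $e_w$. It determines all marks, all labels, and $V_{n,h}$.

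*Given $Z_n$, the matching is uniform among the admissible matchings.* To see this, fix an outcome. Every outcome with the same $Z_n$ has the same marks and an admissible matching. Conversely, keep the marks and substitute any admissible matching $\varphi$. By admissibility, the original branches satisfy $\sigma_j(\varphi u)=\sigma_j(u')$ for all $u$ and all $j<h$. By induction on $j\le h$, the recursion for $\varphi$ returns the same branches $\sigma_j$. Hence $Z_n$ is unchanged. The probability of the outcome is also unchanged, because $y_{\varphi u}=y_{u'}$.

We can therefore use Lemma 2, with a one-point edge-mark space since no new marks are drawn. Its objects translate as follows.

- A colour is a pair of labels $a=(s,t|_{h-1})$ and $b=(t,s|_{h-1})$. Equivalently, it is a pair $(s,t)$ of branches of depth at most $h$.
- The label star at $v$ and the tree $\tau_h(v)$ determine each other. Extending the labels to colours is the same as extending this tree to depth $h+1$. Thus $\mu_n=V_{n,h+1}$.
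- For $\mu=\rho_{h+1}$ we have $\mu^-=\rho_h$ and $\pi=\pi_{h+1}$, so $\mu$ is balanced.
- The kernel $\check k(c)=\pi(b)/\pi([b])$ is exactly (1.3). Hence $\check\mu=\check\rho_{h+1}$ and $\check\pi=\check\pi_{h+1}$. Since $\hat k/\check k=\pi/\check\pi$, we also have $\hat\mu=\hat\rho_{h+1}$.

So $R(\mu)=r_{h+1}(\rho)$. By Lemma 2, this is the conditional cost of $V_{n,h+1}\approx\rho_{h+1}$ along any values of $Z_n$ for which $V_{n,h}\to\rho_h$. Lemma 1 now proves (4.2) by induction. ∎

## 5. Proof of the theorem

A non-unimodular $\rho$ has infinite cost, because $U(G_n)$ lies in the closed set of unimodular laws. So let $\rho$ be unimodular. By (C1), we must compute its cost and check exponential tightness.

### 5.1 Given degrees

Fix a degree sequence with law $\alpha_n$. The choice does not affect the law of $U(G_n)$. Then $G_n$ is $M_n$ conditioned on being simple, and exponential tightness follows from Lemma 3(c). We show that the conditioning does not change costs.

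Let $\operatorname{ex}(g)$ be the least number of edges whose removal makes $g$ simple. By (4.1) with $\Delta=D$, the event $\{\operatorname{ex}(M_n)>\delta n\}$ is negligible for every $\delta>0$.

In each non-simple outcome, fix a loop or repeated edge $\{w,w'\}$. Choose a half-edge $z$ whose vertex is at distance at least $4$ from that of $w$. Replace $\{w,w'\},\{z,z'\}$ by $\{w,z'\},\{z,w'\}$, and exchange the marks of $w'$ and $z'$.

This *switching* preserves the probability of the outcome and reduces $\operatorname{ex}$. Indeed, the new edges are not loops and are not parallel to old edges. They are parallel to each other only if two loops were removed.

For large $n$ there are at least $N/2$ choices of $z$. Conversely, a switching is determined by its result and the pair $(w,w')$. The vertices of $w$ and $w'$ are still equal or adjacent in the result, so each outcome results from at most $N(D+D^2)$ switchings.

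For a set $B$ of outcomes, let $B^+$ consist of its simple members and all switchings of its other members. Double counting gives $\mathbb P(B)\le C\,\mathbb P(B^+)$, with $C=1+2D+2D^2$. Iterate this $\lfloor\delta n\rfloor$ times, starting from the outcomes with $\operatorname{ex}\le\delta n$. Since $\delta$ is arbitrary, we get $\mathbb P(M_n\text{ is simple})=e^{-o(n)}$. This transfers the upper bound from $M_n$ to $G_n$.

Now start only from those outcomes that also satisfy $\operatorname{dist}(U,\rho)\le\varepsilon$. For small $\delta$, Lemma 3(b) gives
$$\mathbb P\big(\operatorname{dist}(U(G_n),\rho)\le2\varepsilon\big)\ge C^{-\delta n}\Big[\mathbb P\big(\operatorname{dist}(U(M_n),\rho)\le\varepsilon\big)-\mathbb P\big(\operatorname{ex}(M_n)>\delta n\big)\Big].$$
Letting $n\to\infty$, then $\delta\to0$, then $\varepsilon\to0$ transfers the lower bound. Proposition 4 now proves the CM case.

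### 5.2 A given number of edges

Let $N=2m_n$ and $N/n\to\beta$. We allow $\beta=0$, for use in Section 5.3. Fix $b$ with $N\le bn$.

Draw an infinite i.i.d. sequence of marked edges, each with two independent uniform endpoints. Let $M_n$ consist of the first $m_n$ edges. Let $G_n$ consist of the first $m_n$ edges that are neither loops nor repeats, with the same vertex marks. Then $G_n$ is the FE graph, and $M_n$ given its degrees is the configuration model.

*Tightness.* The multigraph $M_n$ has degree sequence $(d_v)$ with probability
$$\frac{N!}{n^N\prod_vd_v!}\le\prod_v\frac{b^{d_v}}{d_v!}.$$
Markov's inequality gives
$$\mathbb P\Big(\sum_v\log d_v!>Kn\Big)\le e^{-Kn/2}\Big(\sum_{d\ge0}\frac{b^d}{\sqrt{d!}}\Big)^n.\tag{5.1}$$
For each $K$, the multigraphs with $\sum_v\log d_v!\le Kn$ form a uniformly integrable family.

Given the past, each of the first $m_n$ edges is a loop or a repeat with probability at most $(1+b)/n$. So for large $n$, $M_n$ is simple with probability at least a constant $c(b)>0$. Given this event, it has the law of $G_n$. Hence (5.1) also holds for $G_n$, up to the factor $1/c(b)$. Lemma 3(c) gives exponential tightness, uniformly over $N\le bn$.

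*Comparison.* The variable $\operatorname{ex}(M_n)$ is dominated by a binomial variable of bounded mean, so $\{\operatorname{ex}(M_n)>\delta n\}$ is negligible. The graphs $G_n$ and $M_n$ differ in $2\operatorname{ex}(M_n)$ edges. By (5.1), Lemma 3(b) and (C2), $U(G_n)$ and $U(M_n)$ have the same costs.

*The degree law.* Let $p_n$ be the empirical degree law of $M_n$. We claim that $p_n\approx p$ has cost $J:=H(p\|\mathrm{Poi}(\beta))$ if $p$ has mean $\beta$, and cost $\infty$ otherwise.

The second case follows from (5.1), because uniform integrability forces convergence of the means. If $\beta=0$, then $p_n\to\delta_0$ surely. So let $p$ have mean $\beta>0$.

The degrees are i.i.d. $\mathrm{Poi}(\beta)$ variables conditioned on having sum $N$, and this event has probability $e^{-o(n)}$. Sanov's theorem [DZ, Theorem 6.2.10] says that the unconditioned empirical law satisfies the LDP with rate $H(\cdot\|\mathrm{Poi}(\beta))$. This gives the upper bound.

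For the lower bound, assume $J<\infty$. Consider the event that

- the empirical law is within $\varepsilon$ of $p$,
- the sum is within $\varepsilon n$ of $N$, and
- the log-likelihood ratio of $p^{\otimes n}$ to $\mathrm{Poi}(\beta)^{\otimes n}$ is at most $n(J+\varepsilon)$.

By the law of large numbers, its probability under $p^{\otimes n}$ tends to one. Its probability under $\mathrm{Poi}(\beta)^{\otimes n}$ is therefore at least $\frac12e^{-n(J+\varepsilon)}$ for large $n$.

Conditioning on the sum, we find $N'$ within $\varepsilon n$ of $N$ such that $N'$ uniform endpoints give a degree law within $\varepsilon$ of $p$ with at least this probability. Adding or removing $|N-N'|$ endpoints moves the degree law by at most $\varepsilon$ in total variation. This proves the claim.

Apply Lemma 1, conditioning on the degree sequence. By the claim, Proposition 4 and (4.3), $U(G_n)\approx\rho$ has cost $I_{\mathrm{Poi}(\beta)}(\rho)$. This proves the FE case.

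### 5.3 Erdős–Rényi graphs

The number $m$ of edges is binomial with parameters $\binom n2$ and $\kappa/n$. By Stirling's formula and Chernoff's bound, $2m/n\approx\beta$ has cost $\ell_\kappa(\beta)$, and $2m/n$ is exponentially tight. Given $m$, the graph is uniform.

By Lemma 1 and Section 5.2, $(2m/n,U(G_n))\approx(\beta,\rho)$ has cost $\ell_\kappa(\beta)+I_{\mathrm{Poi}(\beta)}(\rho)$. The pair is exponentially tight, because the tightness in Section 5.2 is uniform over $2m\le bn$. By (C1), the pair satisfies the LDP with this good rate.

By the contraction principle [DZ, Theorem 4.2.1], the rate for $U(G_n)$ is the infimum over $\beta$. Only $\beta=\mathbb E_\rho\deg o$ can give a finite value. This proves the ER case.

### 5.4 The neighbourhood measure

For a multigraph, define $L(M_n)=V_{n,1}$. Step 2 of Proposition 4 computes its cost, and uses unimodularity only through the symmetry of $\pi_1$. By Scheffé's lemma, a law with degree law $p$ and a non-symmetric edge measure is not a limit point of possible values of $V_{n,1}$. Such a law has infinite cost.

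Sections 5.1–5.3 now apply with $L$ in place of $U$. Indeed, changing an edge alters at most two depth-one trees, and $L(G_n)$ is a continuous image of $U(G_n)$. This completes the proof of the theorem. ∎

## 6. Why Shannon entropies are avoided

The earlier proof passes through the differences $H(\rho_h)-\frac\beta2H(\pi_h/\beta)$ of Shannon entropies. To make sense of them, [RY, Lemma 6.8(P1)] asserts that $\mathbb E_\rho[\deg o\log\deg o]<\infty$ implies $H(\rho_h)<\infty$ for every $h$, when $\rho$ is unimodular and carried by trees. It cites [DA, Lemma 4], whose proof uses [BC, Lemma 5.4]. The assertion fails for unbounded degrees.

For $k\ge2$ and $\omega\in\{0,1\}^k$, take the tree whose centre has $k$ children, the $i$-th of which carries $2i+\omega_i$ leaves. These trees are pairwise non-isomorphic. Each has diameter $4$, average degree below $2$, and maximum degree at most $2k+2$.

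Choose $k$ with probability proportional to $k^{-2}$, then choose $\omega$ and the root uniformly. Use constant marks. The resulting law $\rho$ is unimodular, and
$$\mathbb E_\rho[\deg o\log\deg o]\le2\,\mathbb E\log(2k+2)<\infty,\qquad H(\rho_4)\ge(\log2)\,\mathbb Ek=\infty.$$

The theorem itself is unaffected. The proof above never subtracts an infinite quantity, and it covers such laws.

## References

[AL] D. Aldous, R. Lyons, Processes on unimodular random networks, *Electron. J. Probab.* 12 (2007), 1454–1508.

[BBS] Á. Backhausz, C. Bordenave, B. Szegedy, Typicality and entropy of processes on infinite trees, *Ann. Inst. H. Poincaré Probab. Statist.* 58 (2022), 1959–1980.

[BOPR] R. Baldasso, R. Oliveira, A. Pereira, G. Reis, Large deviations for marked sparse random graphs with applications to interacting diffusions, arXiv:2204.08789.

[BPR] R. Baldasso, A. Pereira, G. Reis, Marked random graphs with given degree sequence: large deviations on the local topology and applications, arXiv:2401.00351.

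[BLS] I. Benjamini, R. Lyons, O. Schramm, Unimodular random trees, *Ergodic Theory Dynam. Systems* 35 (2015).

[Bi] J. D. Biggins, Large deviations for mixtures, *Electron. Commun. Probab.* 9 (2004).

[Bo] B. Bollobás, A probabilistic proof of an asymptotic formula for the number of labelled regular graphs, *European J. Combin.* 1 (1980).

[BC] C. Bordenave, P. Caputo, Large deviations of empirical neighborhood distribution in sparse random graphs, *Probab. Theory Related Fields* 163 (2015), 149–222.

[BGM] C. Bordenave, A. Guionnet, C. Male, Large deviations for macroscopic observables of heavy-tailed matrices, arXiv:2409.14027.

[CLRY] I-H. Chen, I. Lee, K. Ramanan, S. Yasodharan, Gibbs conditioning, atypical consensus and splitting Gibbs measures on random regular graphs, arXiv:2603.01322.

[DA] P. Delgosha, V. Anantharam, A notion of entropy for stochastic processes on marked rooted graphs, arXiv:1908.00964.

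[DZ] A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.

[DiZ] I. H. Dinwoodie, S. L. Zabell, Large deviations for exchangeable random vectors, *Ann. Probab.* 20 (1992).

[DM] K. Doku-Amponsah, P. Mörters, Large deviation principles for empirical measures of colored random graphs, *Ann. Appl. Probab.* 20 (2010), 1989–2021.

[McK] B. D. McKay, Asymptotics for symmetric 0-1 matrices with prescribed row sums, *Ars Combin.* 19A (1985).

[RY] K. Ramanan, S. Yasodharan, On the large deviation rate function for marked sparse random graphs, arXiv:2312.16103. Numbering refers to the version dated 23 December 2023.

[SSSS] F. I. Stamm, M. Scholkemper, M. Strohmaier, M. T. Schaub, Neighborhood structure configuration models, arXiv:2210.06843.
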